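\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sS}{\mathscr S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
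\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Variational Dynamics Beyond Singular Times for Superpositions of
Gaussian Wave Packets: The Frozen-Width Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the approximation of the Schr\"odinger equation by a sum of $M$
Gaussian wave packets of fixed width, whose amplitudes and centres follow the
Dirac--Frenkel--McLachlan principle. The equations of motion break down when two
centres collide or an amplitude vanishes, a difficulty known since the 1980s as
the matrix singularity problem. We solve the continuation problem in dimension
$d\le3$ for every $M$, and in every dimension for $M\le5$, for a class of
potentials that includes the Coulomb potential. From every initial state,
singular or not, the unregularized principle has a global solution. It conserves
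the norm and the energy and has at most countably many singular times. Collisions
are crossed in a unique and analytic way. When a packet is lost the solution may
branch, and some branch is asymptotically a best approximation of the exact
dynamics. The strategy is adapted from the work of Canc\`es and Duez on singular
times in time-dependent density functional theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Gaussian wave packets are among the oldest tools of quantum molecular dynamics.
Following Heller~\cite{Heller}, one replaces the wavefunction by a sum of $M$
Gaussians that move in phase space, and so avoids a grid. The motion of their
amplitudes and centres is naturally fixed by the Dirac--Frenkel--McLachlan
principle~\cite{McLachlan}: among the velocities allowed by the ansatz, one takes
the closest to the Schr\"odinger velocity. With packets of fixed (``frozen'')
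width, this is the variational multi-configurational Gaussian method, which is
widely used in photochemistry~\cite{Richings}.

The mathematical theory is well developed for one
Gaussian~\cite{Lubich,LasserLubich}. For $M\ge2$, the velocities of the parameters
solve a linear system whose Gram matrix degenerates when two centres coincide or
an amplitude vanishes. This cannot be dismissed as exceptional, because the most
natural initial state, one occupied packet and $M-1$ empty ones, is already
degenerate. The difficulty goes back to the first variational
computations~\cite{Sawada} and was named the \emph{matrix singularity problem} by
Kay~\cite{Kay}. The remedies in use regularize the Gram
matrix~\cite{Richings,FLLN}, constrain the parameters~\cite{Fabcic}, or tie
colliding packets together~\cite{Werther}. Each of them changes the equation. For
the principle itself, the Cauchy--Lipschitz theorem gives a solution from
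nondegenerate data until the first degeneracy. We know of no result giving a
solution beyond that time, or from a general degenerate initial state.

Related breakdowns occur for other ansatz sets. The multi-configuration
time-dependent Hartree--Fock equations~\cite{BCMT} and dynamical low-rank
approximation~\cite{BEKU,KN} are well posed until a loss of rank; a continuation
past that time is considered in~\cite{KN}. In computations, unoccupied basis
functions can be chosen so as to minimize the short-time
error~\cite{LeeFischer,Manthe,MendiveMeyer}. This prescribes an initial direction,
but does not show that a solution leaves in that direction.

Canc\`es and Duez~\cite{CD} recently overcame an obstruction of the same kind in
time-dependent density functional theory for the Hubbard dimer. Their argument has
three steps. They pose the problem for the state, a point of the Bloch sphere,
rather than for the potential and the angles, which are singular. They show that
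the state keeps a bounded speed while the potential blows up. Finally, they reduce
the motion near a singular time $t_*$ to an equation with a coefficient
$1/|t-t_*|$, and isolate an exceptional branch among its solutions.

In this article we carry out these three steps for Gaussian dynamics
(Theorem~\ref{thm:main}). The role of the Bloch sphere is played by a variety of
moment sequences of bounded rank. The bound on the speed comes from a trace
identity for creation operators. The explicit Riccati equation of~\cite{CD} is
replaced by a monotonicity formula for the rescaled error. Two of our tools are
borrowed from other fields. The description of limits of sums by Gorenstein ideals
is classical in the theory of power sums~\cite{IK}. Controlling a ratio by
semialgebraic inequalities is an idea from the proof of the gradient
conjecture~\cite{KMP}. Our result does not cover packets of varying width, nor the
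case where $d\ge4$ and $M\ge6$ (Remark~\ref{rem:limit}).

Section~\ref{sec:statement} describes the model and states the main theorem.
Section~\ref{sec:collision} deals with collisions, and Section~\ref{sec:bounds}
with the bounds that persist up to a singular time. In Section~\ref{sec:crossing}
we construct the outgoing branch and prove the main theorem.
Section~\ref{sec:examples} gives two explicit examples, one of which shows
non-uniqueness. The remaining proofs are collected in Section~\ref{sec:proofs}.

\section{Statement of the problem}\label{sec:statement}

\subsection{Formulation of the exact and variational models}

Let $\cH=L^2(\R^d;\C)$, with scalar product antilinear in the first argument, and
let $\sS$ be the Schwartz space. We consider
\[
H=-\nu\Delta+V,\qquad \nu>0,\qquad V=V_2+V_1,
\]
where $V_2$ is a real polynomial of degree at most $2$ and
$V_1\in W^{1,1}_{\rm loc}(\R^d;\R)$ satisfies
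\begin{equation}\label{eq:V}
\int_{\R^d}\big(V_1^2+|\nabla V_1|\big)|f|^2\le C_V\|f\|_{H^1}^2
\qquad\text{for all } f\in H^1(\R^d).
\end{equation}
This allows bounded Lipschitz potentials and, by Hardy's inequality,
three-dimensional Coulomb potentials. The quadratic operator $H_2:=-\nu\Delta+V_2$
is essentially self-adjoint on $\sS$. The operator $H$ is real and symmetric on
$\sS$; we fix any self-adjoint extension and still call it $H$.

Let $a_k=(x_k+\partial_k)/\sqrt2$ for $1\le k\le d$, so that
$[a_j,a_k^*]=\delta_{jk}$. We write $\|a\psi\|^2=\sum_k\|a_k\psi\|^2$ and denote by
$\Sigma$ the space with norm $\|\psi\|_\Sigma^2=\|\psi\|^2+\|a\psi\|^2$. The energy
$\mathcal E(\psi)=\int\nu|\nabla\psi|^2+V|\psi|^2$ is continuous on $\Sigma$. The
Gaussian with \emph{centre} $z\in\C^d$ is
\[
g_z(x)=\pi^{-d/4}\exp\big(-\tfrac12|x|^2+\sqrt2\,z\cdot x-\tfrac12z\cdot z\big),
\qquad a_kg_z=z_kg_z,\quad a_k^*g_z=\partial_{z_k}g_z .
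\]
Its position and momentum are $\sqrt2\,\Re z$ and $\sqrt2\,\Im z$. Any other common
width reduces to this one by scaling. The ansatz set and the variational equations
are
\begin{gather}
\cG_M:=\Big\{\psi=\sum_{j=1}^Mc_jg_{z_j}\ \Big|\ c_j\in\C,\ z_j\in\C^d\Big\},\nonumber\\
\langle\zeta,i\dot\psi-H\psi\rangle=0\qquad\text{for all }
\zeta\in\Span\{g_{z_j},\,c_ja_k^*g_{z_j}\}_{j,k}.\label{eq:param}
\end{gather}
These equations determine $(\dot c_j,\dot z_j)_j$ if and only if the $z_j$ are
distinct and no $c_j$ vanishes.

\subsection{Moment representation of Gaussian states}

Write $\C[z]=\C[z_1,\dots,z_d]$. To $\psi\in\cH$ we associate the linear form on
$\C[z]$ defined by
\[
\mu_\psi(z^\alpha):=\langle(a^*)^\alpha g_0,\psi\rangle,\qquad\alpha\in\mathbb N^d .
\]
These moments are the Hermite coefficients of $\psi$ multiplied by
$\sqrt{\alpha!}$, so they determine $\psi$. One has $\mu_{g_w}(f)=f(w)$ and, for
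$\psi\in\sS$,
\begin{equation}\label{eq:moments}
\mu_{a_k\psi}(f)=\mu_\psi(z_kf),\qquad \mu_{a_k^*\psi}(f)=\mu_\psi(\partial_kf).
\end{equation}
The \emph{rank} of $\psi$ is the rank of the Hankel form
$(f,g)\mapsto\mu_\psi(fg)$. The kernel $I_\psi$ of this form is an ideal of
codimension $\rank\psi$. We set
\[
\cM_m:=\{\psi\in\cH\mid\rank\psi\le m\},\qquad
\cR_m:=\{\psi\in\cH\mid\rank\psi=m\}.
\]
The rank is subadditive, and $\cM_m$ is a closed cone because it is defined by the
vanishing of minors.

The linear forms that vanish on some ideal of finite codimension are the finite
combinations of the forms $f\mapsto\partial^\alpha f(w)$. Hence the states of finite
rank form the space $\cF:=\Span\{(a^*)^\alpha g_w\}\subset\sS$. Equivalently, $\cF$
consists of the products of $e^{-|x|^2/2}$ with an \emph{exponential polynomial}
$\sum_jp_j(x)e^{\zeta_j\cdot x}$, where $\zeta_j\in\C^d$ and the $p_j$ are
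polynomials.

We call a finite-dimensional subspace $E\subset\cF$ \emph{invariant} if
$a_kE\subset E$ for all $k$. Its \emph{centres} are the joint eigenvalues of
$a_1,\dots,a_d$ on $E$. If $I$ is an ideal of finite codimension, then
$I^\perp:=\{\xi\mid\mu_\xi|_I=0\}$ is invariant, its dimension is the codimension of
$I$, and its centres are the zeros of $I$. For $\psi\in\cF$ we define
\[
E_\psi:=I_\psi^\perp=\Span\{a^\alpha\psi\}_\alpha,\qquad T_\psi:=(I_\psi^2)^\perp .
\]
The two spaces have the same centres, which we call the centres of $\psi$. Since
$\partial_kI_\psi^2\subset I_\psi$, \eqref{eq:moments} gives
\begin{equation}\label{eq:ET}
E_\psi\subset T_\psi,\qquad a_k^*E_\psi\subset T_\psi .
\end{equation}
Let $P_\psi$ be the orthogonal projector onto $T_\psi$, and $Q_\psi:=1-P_\psi$. For a
sum of Gaussians with distinct centres and nonzero amplitudes, $T_\psi$ is the space
in~\eqref{eq:param}, so that~\eqref{eq:param} reads
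\begin{equation}\label{eq:DF}
i\dot\psi=P_\psi H\psi .
\end{equation}

\subsection{Formulation of the continuation problem}

We shall see that $\cM_M$ is the closure of $\cG_M$, and that $\cR_M$ is a manifold
with tangent spaces $T_\psi$. McLachlan's principle asks that $\dot\psi$ minimize
$\|\xi+iH\psi\|$ over the tangent cone of $\cM_M$ at $\psi$. On $\cR_M$ this
is~\eqref{eq:DF}. At lower rank it would be wrong to simply drop the missing
packets, since they could reduce the residual. We therefore accept a lower rank
only when the residual is zero.

\begin{definition}\label{def:sol}
Let $J$ be an interval and $\psi\in C(J;\Sigma)$ take its values in $\cM_M$. A time
$t\in J$ is \emph{regular} if, on a neighbourhood of $t$ in $J$, the curve $\psi$ is
$C^1$ in $\cH$, has constant rank $m$, and satisfies
\[
i\dot\psi=P_\psi H\psi\quad\text{if }m=M,\qquad i\dot\psi=H\psi\quad\text{if }m<M .
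\]
The other times are \emph{singular} and form a closed set $\cS$. The curve $\psi$ is
a \emph{solution} if $\cS$ is at most countable. A solution is \emph{optimal} if
every $t_*\in\cS$ is followed by an interval of regular times and, as $s\to0^+$,
\begin{equation}\label{eq:optimal}
\big\|\psi(t_*+s)-e^{-isH}\psi(t_*)\big\|
\le(1+o(1))\,\dist\big(e^{-isH}\psi(t_*),\cM_M\big).
\end{equation}
\end{definition}

Thus a solution obeys McLachlan's principle at every regular time, and an optimal
solution leaves each singular time as well as any curve in $\cM_M$ could.

\subsection{Main results}

Throughout the article we assume that
\begin{equation}\label{eq:dM}
d\le3\qquad\text{or}\qquad M\le5 .
\end{equation}

\begin{theorem}[Gaussian dynamics beyond singular times]\label{thm:main}
Assume~\eqref{eq:V} and~\eqref{eq:dM}.
\begin{enumerate}
\item \emph{Global existence.} For every nonzero $\psi_0\in\cM_M=\overline{\cG_M}$,
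there is an optimal solution on $[0,+\infty)$ with $\psi(0)=\psi_0$.
\item \emph{Conservation laws.} Every solution conserves $\|\psi\|$ and
$\mathcal E(\psi)$.
\item \emph{Collisions.} A time at which a solution has rank $M$ is regular, whether
or not centres coincide. As long as the rank remains $M$, the solution is unique and
real-analytic in time.
\item \emph{Loss of rank.} Suppose that $V$ is not a quotient of two exponential
polynomials. Then every nonzero solution has rank $M$ at all regular times.
Moreover, every nonzero state of rank less than $M$ is reached in finite time by a
solution of rank $M$.
\end{enumerate}
\end{theorem}

The theorem is proved at the end of Section~\ref{sec:crossing}. The extra hypothesis
in (iv) holds, for instance, for $V=-1/|x|$, and whenever $V_1\ne0$ has compact
support. Optimal solutions need not be unique (Proposition~\ref{prop:branch}).

\section{The collision problem}\label{sec:collision}

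When two centres collide, their amplitudes may diverge while $\psi$ converges, as in
$(g_w-g_{-w})/2w\to a^*g_0$. The ideal $I_\psi=(z^2-w^2)$ then converges to $(z^2)$
and the rank is preserved. This suggests using $I_\psi$ as a coordinate.

An ideal $I$ of finite codimension is \emph{Gorenstein} if $\C[z]/I$ carries a linear
form $\ell$ such that $(f,g)\mapsto\ell(fg)$ is nondegenerate. The ideals $I_\psi$
are exactly the Gorenstein ideals. The ideals of codimension $m$ form the Hilbert
scheme of $m$ points in $\C^d$, whose tangent space at $I$ is
$\Hom_{\C[z]}(I,\C[z]/I)$; see~\cite[Ch.~18]{MS}. We use the following known result.

\begin{theorem}[\cite{Fogarty,BE,CN}]\label{thm:hilb}
If $d\le3$ or $m\le5$, the open set of Gorenstein ideals in the Hilbert scheme of
$m$ points in $\C^d$ is smooth of dimension $md$, and the ideals of $m$ distinct
points are dense in it.
\end{theorem}

For $d\le2$ this is due to Fogarty, and for $d=3$ it follows from the
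Buchsbaum--Eisenbud structure theorem. A local Gorenstein algebra of dimension at
most $5$ has embedding dimension at most $3$, which gives the case $m\le5$.
See~\cite[Sec.~2]{CN}.

\begin{theorem}[Collisions are removable]\label{thm:manifold}
One has $\cM_M=\overline{\cG_M}$. For $1\le m\le M$, the set $\cR_m$ is an embedded
complex submanifold of $\cH$ of dimension $m(d+1)$, with tangent space $T_\psi$ at
$\psi$. The inclusion $\cR_m\to\sS$ is holomorphic. For $n\ge2m$, the map
\[
\Pi_n\psi:=(\mu_\psi(z^\alpha))_{|\alpha|<n}
\]
embeds $\cR_m$ as a semialgebraic submanifold of a finite-dimensional space.
\end{theorem}

\noindent See Section~\ref{pf:manifold} for the proof.

It follows that~\eqref{eq:DF} is a real-analytic ordinary differential equation on
each $\cR_m$. Its solutions conserve the norm, because $\psi\in T_\psi$, and the
energy, because $\langle H\psi,P_\psi H\psi\rangle$ is real. Near a regular time of
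rank $m<M$ we have $H\psi=i\dot\psi\in T_\psi$. So~\eqref{eq:DF} holds at every
regular time, whatever the rank.

\begin{remark}\label{rem:limit}
Assumption~\eqref{eq:dM} enters only through Theorem~\ref{thm:hilb}. That theorem
fails for $d=4$ and $m=6$~\cite{CN}, so further singularities must be crossed
outside the range~\eqref{eq:dM}. We do not treat them here.
\end{remark}

\section{Bounds up to the singular times}\label{sec:bounds}

When an amplitude tends to zero, the speed of its centre may blow up, and we have no
a priori bound on the centres. We need estimates that see neither the amplitudes nor
the centres. They follow from the fact that the projector onto an invariant subspace
almost commutes with position and momentum.

\begin{lemma}\label{lem:inv}
Let $E$ be invariant, of dimension $n$, with orthogonal projector $P_E$.
\begin{enumerate}
\item The Hilbert--Schmidt norm of $(1-P_E)a_k^*P_E$ equals $\sqrt n$.
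\item $\|V_1P_E\|^2+\|P_E(\partial_kV_1)P_E\|\le Cn$, where $C$ depends only on $d$
and $C_V$.
\item If all the centres of $E$ satisfy $r\le|z|\le R$, then
\[
(r-\sqrt d\,n)\|\xi\|\le\|a\xi\|\le(R+\sqrt d\,n)\|\xi\|\qquad(\xi\in E).
\]
\item If all the centres satisfy $|z|\ge r>\sqrt d\,n$, then
\[
\|P_E\xi\|\le\frac{\|a\xi\|+\sqrt{dn}\,\|\xi\|}{r-\sqrt d\,n}\qquad(\xi\in\sS).
\]
\end{enumerate}
\end{lemma}

Let $\cV_{n,R}$ be the cone of states of rank at most $n$ whose centres satisfy
$|z|\le R$.

\begin{corollary}\label{cor:compact}
The unit sphere of $\cV_{n,R}$ is relatively compact in $\cH$, and
\[
\|H\xi\|+\|\xi\|_\Sigma\le C_{n,R}\|\xi\|,\qquad\|\xi\|\le C_{n,R}|\Pi_n\xi|
\qquad(\xi\in\cV_{n,R}).
\]
\end{corollary}

\begin{theorem}[Uniform bounds]\label{thm:bounds}
There is a constant $C$, depending only on $H$, $d$ and $M$, such that:
\begin{enumerate}
\item \emph{Residual.} $\|Q_\psi H\xi\|\le C\|\xi\|$ for all $\psi\in\cM_M$ and
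$\xi\in E_\psi$.
\item \emph{Speed.} For every solution, $u(t):=e^{itH_2}(\psi,a_1\psi,\dots,a_d\psi)$
satisfies $\|\dot u\|\le C\|u\|$ at regular times.
\item \emph{Limits.} A solution on $[0,T)$ with $T<\infty$ converges in $\Sigma$, as
$t\to T$, to an element of $\cM_M$.
\end{enumerate}
\end{theorem}

\noindent These three results are proved in Sections~\ref{pf:inv}
and~\ref{pf:bounds}.

\section{Singular time crossing}\label{sec:crossing}

It remains to start a solution from an arbitrary nonzero $\psi_0\in\cM_M$. We first
measure how fast the exact dynamics leaves $\cM_M$. Set $F_0:=\psi_0$, and
$F_{n+1}:=-iHF_n/(n+1)$ as long as $F_n\in\cF$.

\begin{lemma}\label{lem:alt}
At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item On some interval $[0,t_0)$, the curve $e^{-itH}\psi_0$ is analytic with values
in $\Sigma$, and it has constant rank $m\le M$ on $(0,t_0)$.
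\item There are $N\ge1$ and $c>0$ such that $F_0,\dots,F_{N-1}\in\cF$ and, for small
$t>0$,
\[
\dist\Big(\sum_{n\le N}t^nF_n,\ \cM_M\Big)\ge ct^N .
\]
\end{enumerate}
\end{lemma}

\noindent See Section~\ref{pf:alt} for the proof.

In case (a) the exact dynamics is itself a solution. In case (b) we set
\begin{equation}\label{eq:AB}
B(t):=\sum_{n<N}t^nF_n,\qquad A(t):=B(t)+t^NF_N,\qquad D(t):=\dist(A(t),\cM_M).
\end{equation}
Then $\dot A=-iHB$, and $e^{-itH}\psi_0=A(t)+o(t^N)$ because $\psi_0$ is in the domain
of $H^N$. The curve $B$ lies in the invariant subspace $E_0:=\sum_{n<N}E_{F_n}$.

The next lemma says that a good approximation uses all of its packets and keeps them
in a bounded region.

\begin{lemma}\label{lem:gap}
Let $E_0$ be invariant and $F\in\cH$. There are $R,c>0$, with the centres of $E_0$ in
$\{|z|\le R\}$, such that for all $A\in(E_0+\C F)\setminus\cM_M$ and $\psi\in\cM_M$,
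\[
\|\psi-A\|\le(1+c)\dist(A,\cM_M)\quad\Longrightarrow\quad
\psi\in\cR_M\cap\cV_{M,R}.
\]
\end{lemma}

We apply it with $F=F_N$, and keep these values of $R$ and $c$.

\begin{lemma}\label{lem:tangent}
In case (b), there is a rational $\kappa\in(0,N]$ such that $D(t)\asymp t^\kappa$ as
$t\to0^+$. For every $L>0$ there are $\gamma,C>0$ such that
\[
\big\|Q_\psi\big(t\dot B(t)+\kappa(\psi-B(t))\big)\big\|\le Ct^{\kappa+\gamma}
\]
for all small $t>0$ and all $\psi\in\cR_M\cap\cV_{M,R}$ with
$\|\psi-B(t)\|\le Lt^\kappa$.
\end{lemma}

\noindent These two lemmas are proved in Sections~\ref{pf:gap} and~\ref{pf:tangent}.

They lead to the following equation for the rescaled error $v:=t^{-\kappa}(\psi-A)$:
\begin{equation}\label{eq:fuchs}
\dot v=-\frac\kappa t\,P_\psi v+O(t^{\gamma-1}).
\end{equation}
This is the counterpart of the Riccati equation of~\cite{CD}. The singular term cannot
increase $\|v\|$, and the remainder is integrable. A trajectory that starts close to a
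best approximation therefore stays close to one, and by Lemma~\ref{lem:gap} it cannot
lose a packet.

\begin{proposition}[The optimal outgoing branch]\label{prop:local}
In case (b), there are $t_0>0$ and $\psi\in C([0,t_0];\Sigma)$ with $\psi(0)=\psi_0$
such that $\psi$ has rank $M$ and solves~\eqref{eq:DF} on $(0,t_0]$, and
\eqref{eq:optimal} holds at $t_*=0$.
\end{proposition}

\noindent See Section~\ref{pf:local} for the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Proof of (ii).} The norm and the energy are continuous in time, and their
derivatives vanish outside the countable set $\cS$. Hence they are constant.

\step{Proof of (iii).} If $\psi(t_*)\in\cR_M$, then $\psi(t)\in\cR_M$ for $t$ near
$t_*$, since $\cM_{M-1}$ is closed. In a chart of $\cR_M$, the curve is continuous and
solves~\eqref{eq:DF} outside a countable set. It is therefore a classical solution of
this analytic equation, which gives the claim.

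\step{Proof of (i).} Consider the optimal solutions starting from $\psi_0$ and defined
on an interval $[0,T)$, $0<T\le\infty$, and order them by extension. There is at least
one, by Lemma~\ref{lem:alt} and Proposition~\ref{prop:local}. The union of a chain is
again such a solution. Indeed, each of its singular times is the left endpoint of its
own interval of regular times, so there are at most countably many. By Zorn's lemma
there is a maximal element. If its lifetime $T$ were finite, it would have a limit
$\psi(T)\in\cM_M$ in $\Sigma$ by Theorem~\ref{thm:bounds}, and $\psi(T)\ne0$ by (ii).
Applying Lemma~\ref{lem:alt} and Proposition~\ref{prop:local} to $\psi(T)$ would extend
it as an optimal solution. Hence $T=\infty$.

\step{Proof of (iv).} At a regular time of rank $1\le m<M$ we have
$H\psi\in T_\psi\subset\cF$. Since $\Delta\psi\in\cF$, also $V\psi\in\cF$, so
$V=V\psi/\psi$ is a quotient of exponential polynomials. This proves the first claim.
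Now let $\psi_1\ne0$ have rank less than $M$, and let $\psi$ be an optimal solution
starting from $\overline{\psi_1}$. It has rank $M$ on some interval $(0,t_0]$. Complex
conjugation commutes with $H$ and the $a_k$, so $t\mapsto\overline{\psi(t_0-t)}$ is a
solution. It has rank $M$ on $[0,t_0)$ and reaches $\psi_1$ at time $t_0$.
\end{proof}

\section{Explicit illustrations}\label{sec:examples}

We begin with a collision. Let $d=1$ and $M=2$, let $(h_j)$ be the Hermite basis, and
take $\psi(0)=h_1=a^*g_0$. This state has rank $2$, with $I_{h_1}=(z^2)$ and
$T_{h_1}=\Span\{h_0,\dots,h_3\}$. Assume that
$\beta:=-i\sqrt6\,\langle h_3,Hh_1\rangle\ne0$, as is the case for $V=0$. The moments
$\mu_j=\mu_{\psi(t)}(z^j)$ satisfy
\[
\mu_0=O(t),\qquad\mu_1=1+O(t),\qquad\mu_2=O(t),\qquad\mu_3=\beta t+O(t^2).
\]
Writing $I_{\psi(t)}=(z^2-sz+p)$ and solving $\mu_{j+2}=s\mu_{j+1}-p\mu_j$ for $j=0,1$,
we get $s=O(t)$ and $p=-\beta t+O(t^2)$. For small $t\ne0$, the state is thus a sum of
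two Gaussians with
\[
z_\pm=\pm\sqrt{\beta t}+O(t),\qquad c_\pm=\pm\frac{1+o(1)}{2\sqrt{\beta t}} .
\]
The parameters blow up at $t=0$, while $\psi(t)$ is analytic there.

A loss of rank behaves differently, already for the hydrogen atom.

\begin{proposition}[Branching]\label{prop:branch}
Let $d=3$, $V=-1/|x|$ and $M=2$. There are uncountably many optimal solutions with
$\psi(0)=g_0$.
\end{proposition}

\begin{proof}
Rotations map optimal solutions to optimal solutions and fix $g_0$. By
Theorem~\ref{thm:main}\,(iv), an optimal solution has rank $2$ at some time. Since
$SO(3)$ is connected, it suffices to show that no state of rank $2$ is rotation
invariant. The centres of such a state form a finite rotation-invariant subset of
$\C^3$, which must be $\{0\}$. So the state is $q(a^*)g_0$ for a polynomial $q$. The
$a_k$ act on $q$ by differentiation, so the rank is at least $\deg q+1$. Hence $q$ is
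affine, then constant by invariance, and the rank is $1$.
\end{proof}

Table~\ref{tab} compares the two ways in which~\eqref{eq:param} breaks down.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c}
 & collision at rank $M$ & loss of rank\\ \hline
Gram matrix of~\eqref{eq:param} & degenerates & degenerates\\
Equation~\eqref{eq:DF} for the state & analytic & singular\\
Continuation & unique & may branch\\
Norm and energy & conserved & conserved
\end{tabular}
\caption{The two kinds of breakdown of the equations of motion.}\label{tab}
\end{table}

\section{Proofs}\label{sec:proofs}

The proofs follow the order of the statements. We use the following facts of
semialgebraic geometry~\cite{BCR}. Sets and functions defined by first-order formulas
from semialgebraic data are semialgebraic; this applies to the tangent bundle of a
semialgebraic manifold. A semialgebraic family of nonempty sets has a semialgebraic
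selection. A semialgebraic function of $t$ has a convergent Puiseux expansion at $0^+$.

\subsection{Proof of Theorem~\ref{thm:manifold}}\label{pf:manifold}

\step{Parametrization.} Let $\mathcal B$ be the set of pairs $(I,\ell)$, where $I$ is a
Gorenstein ideal of codimension $m$ and $\ell$ is a linear form on $\C[z]/I$ with
$(f,g)\mapsto\ell(fg)$ nondegenerate. The map $\psi\mapsto(I_\psi,\mu_\psi)$ is a
bijection from $\cR_m$ to $\mathcal B$. The set $\mathcal B$ is open in a vector bundle
of rank $m$ over the Gorenstein locus. By Theorem~\ref{thm:hilb} it is a complex
manifold of dimension $m(d+1)$.

The Hilbert scheme is covered by open sets on which a fixed family
$b_1=1,b_2,\dots,b_m$ of monomials, closed under division, is a basis of $\C[z]/I$.
These monomials have degree less than $m$. On such a set, the matrices $Z_k$ of
multiplication by $z_k$ embed the scheme in an affine space~\cite[Ch.~18]{MS}. The
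inverse bijection is
\[
\iota(I,\ell)=\sum_\alpha\frac{\ell(Z^\alpha b_1)}{\alpha!}\,(a^*)^\alpha g_0 .
\]
Since $|\ell(Z^\alpha b_1)|\le C^{|\alpha|+1}$ locally uniformly, $\iota$ is holomorphic
with values in $\sS$. The pairs whose ideal consists of distinct points are dense, and
are mapped into $\cG_m$. So $\cM_M\subset\overline{\cG_M}$. The other inclusion holds
because $\cM_M$ is closed.

\step{Embedding.} Let $G=(\mu_\psi(b_ib_j))_{ij}$ and $G_k=(\mu_\psi(b_iz_kb_j))_{ij}$.
For $\psi\in\cR_m$, the matrix $G$ is invertible exactly when $(b_i)$ is a basis modulo
$I_\psi$. In that case $Z_k=G^{-1}G_k$ and $\ell(b_i)=\mu_\psi(b_i)$. These formulas are
rational in the moments of degree less than $2m$, and provide local left inverses of
$\iota$ and of $\Pi_n\circ\iota$. Hence both maps are embeddings.

The set $\Pi_n\cM_m$ consists of the vectors $(\ell Z^\alpha b)_{|\alpha|<n}$, where the
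$Z_k$ are commuting $m\times m$ matrices, $\ell$ is a row and $b$ is a column. We obtain
$\Pi_n\cR_m$ by requiring that $(\ell Z^{\alpha+\alpha'}b)_{|\alpha|,|\alpha'|<m}$ have
rank $m$. We obtain $\Pi_n\cV_{m,R}$ by requiring that the joint eigenvalues satisfy
$|z|\le R$. These sets are therefore semialgebraic.

\step{Tangent space.} Let $\psi(s)$ be a $C^1$ curve in $\cR_m$ with $\psi(0)=\psi$. Let
$I=I_\psi$ and $f,g\in I$. Subtracting from $f$ its expansion in the basis $(b_i)$ modulo
$I_{\psi(s)}$, we get a $C^1$ family $f_s\in I_{\psi(s)}$ with $f_0=f$. Differentiating
$\mu_{\psi(s)}(f_sg)=0$ at $s=0$ gives
$\mu_{\dot\psi}(fg)=-\mu_\psi(\dot f_0g)=0$. So the tangent space is contained in
$T_\psi$. The algebra $\mathcal A=\C[z]/I$ is isomorphic to its dual $\mathcal A^*$ as a
module. Therefore
\[
\Hom_{\C[z]}(I,\mathcal A)\simeq\Hom_{\mathcal A}(I/I^2,\mathcal A^*)\simeq(I/I^2)^* .
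\]
By Theorem~\ref{thm:hilb} this space has dimension $md$. So $\dim T_\psi=m+md$, and the
inclusion is an equality.\qed

\subsection{Proofs of Lemma~\ref{lem:inv} and Corollary~\ref{cor:compact}}\label{pf:inv}

\step{Proof of (i).} Let $S$ be the restriction of $a_k$ to $E$, so that
$S^*=P_Ea_k^*|_E$. For $\xi\in E$, the commutation relation gives
\[
\|(1-P_E)a_k^*\xi\|^2=\|\xi\|^2+\|S\xi\|^2-\|S^*\xi\|^2 .
\]
Sum over an orthonormal basis and use $\Tr S^*S=\Tr SS^*$.

\step{Proof of (ii).} Let $(e_i)$ be an orthonormal basis of $E$ and
$\varrho=\sum_i|e_i|^2$. Write $\partial_ke_i=\sum_jW_{ji}e_j+r_i$ with $r_i\perp E$. The
matrix $W$ is anti-Hermitian, so it does not contribute to
$\partial_k\varrho=2\Re\sum_i\overline{e_i}\,\partial_ke_i$. Hence
$|\partial_k\sqrt\varrho|^2\le\sum_i|r_i|^2$. Since
$r_i=-(1-P_E)a_k^*e_i/\sqrt2$, point (i) gives
$\|\sqrt\varrho\|_{H^1}^2\le n+dn/2$. Every $\xi\in E$ satisfies
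$|\xi(x)|\le\|\xi\|\sqrt{\varrho(x)}$. The claim follows from~\eqref{eq:V} with
$f=\sqrt\varrho$.

\step{Proof of (iii).} The $a_k$ commute, so we can choose the orthonormal basis with
each $E_i=\Span\{e_1,\dots,e_i\}$ invariant. The matrix of $a_k$ is then $D_k+U_k$. Here
$D_k$ is diagonal and carries the $k$-th coordinates of the centres, and $U_k$ is
strictly upper triangular. By (i), the $i$-th row of $U_k$ satisfies
\[
\sum_{j>i}|\langle e_i,a_ke_j\rangle|^2\le\|(1-P_{E_i})a_k^*e_i\|^2\le n .
\]
So $\|U_k\|\le n$. We conclude with
$r^2\|\xi\|^2\le\sum_k\|D_k\xi\|^2\le R^2\|\xi\|^2$.

\step{Proof of (iv).} We have $a_kP_E\xi=P_Ea_k\xi-P_Ea_k(1-P_E)\xi$, and
$\|P_Ea_k(1-P_E)\|\le\sqrt n$ by (i). So
$\|aP_E\xi\|\le\|a\xi\|+\sqrt{dn}\,\|\xi\|$. Now apply the lower bound in (iii) to
$P_E\xi$.

\step{Proof of the corollary.} For $\xi\in\cV_{n,R}$, point (iii) applied to $E_\xi$ gives
$\|a^\alpha\xi\|\le(R+\sqrt d\,n)^{|\alpha|}\|\xi\|$. So the unit sphere is bounded in
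$\sS$. This gives the relative compactness and the first inequality. The closure of the
unit sphere consists of nonzero elements $\xi$ of $\cM_n$. For these, the monomials of
degree less than $n$ span $\C[z]/I_\xi$, so $\Pi_n\xi\ne0$. The second inequality follows
by compactness.\qed

\subsection{Proof of Theorem~\ref{thm:bounds}}\label{pf:bounds}

We drop the subscript $\psi$ from $E$, $T$, $P$ and $Q$. Both $E$ and $T$ are invariant,
with $\dim E\le M$ and $\dim T\le K:=M(d+1)$.

\step{Proof of (i).} By Lemma~\ref{lem:inv}\,(ii), $\|V_1\xi\|\le C\|\xi\|$. The operator
$H_2$ is a linear combination of $1$, $a_k$, $a_k^*$, $a_ja_k$, $a_j^*a_k$ and
$a_j^*a_k^*$. By~\eqref{eq:ET}, all of these except the last map $E$ into $T$. For the
last one, write $a_k^*\xi=\xi_1+\xi_2$ with $\xi_1=P_Ea_k^*\xi$. Then $Qa_j^*\xi_1=0$
and $\xi_2\in T$. Lemma~\ref{lem:inv}\,(i), applied first to $T$ and then to $E$, gives
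\[
\|Qa_j^*a_k^*\xi\|=\|Qa_j^*\xi_2\|\le\sqrt K\,\|\xi_2\|\le\sqrt{KM}\,\|\xi\| .
\]

\step{Proof of (ii).} Near a regular time, $\psi$ is $C^1$ with values in $\sS$. By (i)
and Lemma~\ref{lem:inv}\,(ii),
\begin{equation}\label{eq:PH}
PH\xi=H_2\xi+V_1\xi-QH\xi=H_2\xi+O(\|\xi\|)\qquad(\xi\in E).
\end{equation}
In particular $i\dot\psi=H_2\psi+O(\|\psi\|)$. Next, $ia_k\dot\psi=a_kPH\psi$ belongs to
$T$. For a unit vector $\zeta\in T$,
\begin{align*}
\langle\zeta,a_kPH\psi\rangle
&=\langle a_k^*\zeta,H\psi\rangle-\langle Qa_k^*\zeta,QH\psi\rangle\\
&=\langle\zeta,Ha_k\psi\rangle+\langle\zeta,[a_k,H_2]\psi\rangle
+\tfrac1{\sqrt2}\int\overline\zeta\,(\partial_kV_1)\psi
-\langle Qa_k^*\zeta,QH\psi\rangle .
\end{align*}
The last three terms are $O(\|\psi\|_\Sigma)$. Indeed, $[a_k,H_2]$ has degree at most one
in $a$ and $a^*$; the integral is bounded by Lemma~\ref{lem:inv}\,(ii) for $T$; and the
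last term is bounded by (i) and Lemma~\ref{lem:inv}\,(i). Thus
$ia_k\dot\psi=PHa_k\psi+O(\|\psi\|_\Sigma)$. Using~\eqref{eq:PH} with $\xi=a_k\psi$, we
get $ia_k\dot\psi=H_2a_k\psi+O(\|\psi\|_\Sigma)$. This proves (ii), since
$\|u\|=\|\psi\|_\Sigma$.

\step{Proof of (iii).} The function $u$ is continuous and satisfies $\|\dot u\|\le C\|u\|$
outside a countable set. The mean value inequality allows a countable exceptional set,
so $\|u(t)-u(s)\|\le C\int_s^t\|u\|$. By Gr\"onwall's lemma, $u$ is bounded, hence
Lipschitz, on $[0,T)$. So $\psi$ converges in $\Sigma$, and the limit lies in the closed
set $\cM_M$.\qed

\subsection{Proof of Lemma~\ref{lem:alt}}\label{pf:alt}

Suppose first that some $F_N$ has infinite rank, and use the notation~\eqref{eq:AB}. For
$\psi\in\cM_M$, the state $(\psi-B(t))/t^N$ has rank at most $n:=M+\dim E_0$. Hence
$D(t)\ge t^N\dist(F_N,\cM_n)$, and (b) holds.

From now on all the $F_n$ have finite rank. Let $\mathcal O=\C[[t]]$, and extend
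$\widehat\mu:=\sum_nt^n\mu_{F_n}$ to an $\mathcal O$-linear form on $\mathcal O[z]$.
Suppose that some minor of size $M+1$ of $(\widehat\mu(z^{\alpha+\alpha'}))$ is a nonzero
series, and let $N$ be its order. Then $N\ge1$, and the same minor evaluated at $A(t)$ has
size $\asymp t^N$. This minor is a locally Lipschitz function on $\cH$ that vanishes on
$\cM_M$. So (b) holds again.

In the remaining case, the form $\widehat\mu(fg)$ has rank $m\le M$ over $\C((t))$. We
show that $\sum t^nF_n$ converges.

\step{The centres do not depend on $n$.} There are monomials $b_1,\dots,b_m$ such that
$f\mapsto(\widehat\mu(fb_i))_i$ has the same kernel $\widehat I$ as the form. So
$\mathcal O[z]/\widehat I$ embeds in $\mathcal O^m$, and is a finitely generated
$\mathcal O$-module. By the Cayley--Hamilton theorem, $\widehat I$ contains for each $k$ a
monic polynomial $\chi_k=\sum_jt^j\chi_{k,j}(z_k)$ in the variable $z_k$.
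By~\eqref{eq:moments}, this means that $\sum_{j\le n}\chi_{k,j}(a_k)F_{n-j}=0$ for all $n$.
By induction on $n$,
\begin{equation}\label{eq:kill}
\chi_{k,0}(a_k)^{n+1}F_n=0 .
\end{equation}

\step{A Bernstein inequality.} Let $q$ be monic of degree $p\ge1$, with roots
$w_1,\dots,w_p$ in $\{|w|\le r\}$. We claim that, for $\xi\in\sS$,
\begin{equation}\label{eq:bern}
q(a_k)\xi=0\quad\Longrightarrow\quad\|a_k^*a_k\xi\|\le C_r\,p\,\|\xi\| .
\end{equation}
Expand $\xi=\sum_jh_j(x_k)\xi_j$ in Hermite functions of $x_k$. The linear map
$w^j\mapsto\sqrt{j!}\,\xi_j$ vanishes on the multiples of $q$. By Newton's interpolation
formula,
\[
w^j\equiv\sum_{i<p}s_{j-i}(w_1,\dots,w_{i+1})\prod_{l\le i}(w-w_l)\pmod q ,
\]
where the complete symmetric polynomial $s_{j-i}$ has $\binom ji$ terms. The moduli of the
coefficients of the right-hand side therefore add up to at most $(1+2r)^j$. Hence
$\|\xi_j\|\le(1+2r)^j\sqrt{p!/j!}\,\|\xi\|$. For $j\ge2p$ we have $j!/p!\ge(j/2)^{j/2}$. So
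$\|\xi_j\|\le2^{-j}\|\xi\|$ for $j\ge\max(2p,j_0)$, where $j_0$ depends only on $r$. This
gives~\eqref{eq:bern}.

\step{Conclusion.} Let $\Lambda=1+\sum_ka_k^*a_k$. By~\eqref{eq:kill} and~\eqref{eq:bern},
$\|\Lambda F_n\|\le C(n+1)\|F_n\|$. Since $\|H\xi\|\le C\|\Lambda\xi\|$ on $\sS$, we get
$\|F_{n+1}\|\le C\|F_n\|$. So $\sum t^nF_n$ converges near $0$ in the graph norm of
$\Lambda$, and its sum is $e^{-itH}\psi_0$. Its Hankel minors are analytic in $t$. Those of
size $m+1$ vanish identically, and one of size $m$ does not. This gives (a).\qed

\subsection{Proof of Lemma~\ref{lem:gap}}\label{pf:gap}

If $F\in\cF$, we replace $E_0$ by $E_0+E_F$ and $F$ by $0$. Let $n=M+\dim E_0$ and
$\mathcal W_r:=\cV_{n,r}+\C F$. The unit sphere of $\mathcal W_r$ is relatively compact.
This follows from Corollary~\ref{cor:compact} and, when $F\notin\cF$, from the bound
$|s|\dist(F,\cM_n)\le\|\xi+sF\|$ for $\xi\in\cV_{n,r}$.

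The Gaussians span a dense subspace of $\cH$. By compactness, there is
$\varepsilon(r)\in(0,1)$ such that
\begin{equation}\label{eq:gain}
\dist(w,\cG_1)^2\le(1-\varepsilon(r))\|w\|^2\qquad(w\in\mathcal W_r).
\end{equation}
By compactness and Lemma~\ref{lem:inv}\,(iv), there is $r'>r$ such that
\begin{equation}\label{eq:loss}
\|P_Ew\|^2\le\tfrac12\varepsilon(r)\|w\|^2\qquad(w\in\mathcal W_r)
\end{equation}
for every invariant $E$ of dimension at most $M$ whose centres satisfy $|z|>r'$. Let $r_0$
bound the centres of $E_0$. Set $r_{i+1}=r_i'$ for $0\le i\le M$, and $R=r_{M+1}$.

Let $\psi\in\cM_M$ have rank less than $M$, or a centre with $|z|>R$. One of the $M+1$
shells $\{r_i<|z|\le r_{i+1}\}$ contains no centre of $\psi$. Decomposing $E_\psi$ into
generalized eigenspaces, write $\psi=\psi_{\rm in}+\psi_{\rm out}$, with centres in
$\{|z|\le r_i\}$ and $\{|z|>r_{i+1}\}$ respectively. The ranks add up, so
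$\rank\psi_{\rm in}\le M-1$ in both cases. Let
$w=A-\psi_{\rm in}\in\mathcal W_{r_i}$ and $\varepsilon=\varepsilon(r_i)$. Since
$\psi_{\rm in}+\cG_1\subset\cM_M$, \eqref{eq:gain} and~\eqref{eq:loss} give
\[
\dist(A,\cM_M)^2\le(1-\varepsilon)\|w\|^2,\qquad
\|A-\psi\|^2=\|w-\psi_{\rm out}\|^2\ge(1-\tfrac\varepsilon2)\|w\|^2 .
\]
Hence $\|A-\psi\|^2\ge(1+\frac\varepsilon2)\dist(A,\cM_M)^2$. It suffices to choose $c>0$
with $(1+c)^2<1+\frac12\min_{0\le i\le M}\varepsilon(r_i)$.\qed

\subsection{Proof of Lemma~\ref{lem:tangent}}\label{pf:tangent}

Let $n=\dim E_0+M(d+1)$ and $\Pi=\Pi_n$.

\step{The exponent.} If $B(t)\in\cM_M$, then $B(t)\in\cV_{M,R}$. Otherwise its near-best
approximations lie in $\cV_{M,R}$, by Lemma~\ref{lem:gap}. In both cases
Corollary~\ref{cor:compact} gives
\[
\dist(B(t),\cM_M)\asymp\dist(\Pi B(t),\Pi\cV_{M,R}).
\]
The right-hand side is semialgebraic in $t$ (Section~\ref{pf:manifold}) and tends to $0$.
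So, for small $t>0$, it is either zero or comparable to a positive rational power of $t$.
Since $D(t)\ge ct^N$ and $\|A-B\|=O(t^N)$, we have
$D(t)\asymp\dist(B(t),\cM_M)+t^N$. The first claim follows.

\step{The tangency estimate.} Let $Y=\Pi\cR_M$, a semialgebraic manifold by
Theorem~\ref{thm:manifold}, and let $b(t)=\Pi B(t)$. For $\psi$ as in the statement, put
$y=\Pi\psi$. Then $T_yY=\Pi T_\psi$ and $|y-b(t)|\le L't^\kappa$ with $L'=\|\Pi\|L$. For
$\eta\in T_\psi$, the vector $t\dot B+\kappa(\psi-B)-\eta$ lies in
$E_0+T_\psi\subset\cV_{n,R}$. By Corollary~\ref{cor:compact}, the quantity to be estimated
is at most $C\varphi(t)$, where
\[
\varphi(t):=\sup\Big\{\dist\big(t\dot b(t)+\kappa(y-b(t)),\,T_yY\big)\ \Big|\
y\in Y,\ |y-b(t)|\le L't^\kappa\Big\}
\]
and $\sup\emptyset=0$. The function $\varphi$ is finite and semialgebraic. If it vanishes
for small $t$, there is nothing to prove. Otherwise it is positive for small $t$, and we
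select a semialgebraic curve $y(t)$ that realizes at least half of the supremum. The
function $\omega(t)=t^{-\kappa}(y(t)-b(t))$ is bounded and semialgebraic. Its Puiseux
expansion has nonnegative exponents, so $t\dot\omega=O(t^\gamma)$ for some $\gamma>0$. Now
\[
t\dot b+\kappa(y-b)+t^{\kappa+1}\dot\omega=t\dot y\in T_yY .
\]
Hence $\varphi(t)\le2t^{\kappa+1}|\dot\omega|=O(t^{\kappa+\gamma})$.\qed

\subsection{Proof of Proposition~\ref{prop:local}}\label{pf:local}

\step{A tube of states of rank $M$.} Let
$\lambda:=\liminf_{t\to0^+}D(t)/t^\kappa\in(0,\infty)$, and let
\[
\mathcal T(t):=\big\{\psi\in\cM_M\ \big|\
\|\psi-A(t)\|\le(1+\tfrac c2)\lambda t^\kappa\big\}.
\]
For $t_0\le1$ small enough and $0<t\le t_0$, Lemma~\ref{lem:gap} gives
$\mathcal T(t)\subset\cR_M\cap\cV_{M,R}$. For each $s>0$, the set
$\bigcup_{s\le t\le t_0}\mathcal T(t)$ is closed and bounded. By
Corollary~\ref{cor:compact} it is a compact subset of $\cR_M$. For $\psi\in\mathcal T(t)$,
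we have $\|\psi-B\|\le Lt^\kappa$ for some fixed $L$, and $\psi-B\in\cV_{n,R}$ with
$n=M+\dim E_0$. Therefore $\|H(\psi-B)\|\le Ct^\kappa$.

\step{Monotonicity.} Let $\psi(t)\in\mathcal T(t)$ solve~\eqref{eq:DF}, and put
$e=\psi-A$. Since $\dot A=-iHB$, we have $\dot e=-Q_\psi\dot A-iP_\psi H(\psi-B)$. Hence
\[
t\dot e-\kappa e=-\kappa P_\psi e-Q_\psi(t\dot A+\kappa e)-itP_\psi H(\psi-B).
\]
The last term is $O(t^{\kappa+1})$. Moreover,
\[
t\dot A+\kappa e=t\dot B+\kappa(\psi-B)+(N-\kappa)t^NF_N .
\]
The term in $F_N$ is zero if $\kappa=N$, and of order higher than $\kappa$ otherwise. By
Lemma~\ref{lem:tangent}, after decreasing $\gamma$ and $t_0$, the function
$v=t^{-\kappa}e$ satisfies~\eqref{eq:fuchs}, with constants that do not depend on the
solution. Since $\langle v,P_\psi v\rangle\ge0$, we obtain
\begin{equation}\label{eq:mono}
\|v(t)\|\le\|v(s)\|+C_0t^\gamma\qquad(0<s\le t\le t_0),
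\end{equation}
provided that the solution stays in the tube on $[s,t]$. We decrease $t_0$ so that
$C_0t_0^\gamma\le c\lambda/8$.

\step{Passing to the limit.} Choose $s_j\to0^+$ and $\phi_j\in\cM_M$ such that
$s_j^{-\kappa}\|\phi_j-A(s_j)\|\to\lambda$. For large $j$ this ratio is at most
$(1+\frac c8)\lambda$, so $\phi_j\in\mathcal T(s_j)\subset\cR_M$. Let $\psi_j$ solve
\eqref{eq:DF} with $\psi_j(s_j)=\phi_j$. By~\eqref{eq:mono}, its rescaled error is at most
$(1+\frac c4)\lambda$ as long as it stays in the tube, so it cannot leave the tube. By
compactness, it exists on $[s_j,t_0]$.

On each interval $[s,t_0]$ with $s>0$, the curves $\psi_j$ lie in a fixed compact subset of
$\cR_M$ for large $j$. By Ascoli's theorem and a diagonal argument, a subsequence converges
locally uniformly on $(0,t_0]$ to a solution $\psi$ of~\eqref{eq:DF} in $\cR_M$.
By~\eqref{eq:mono},
\[
\|\psi(t)-A(t)\|\le(\lambda+C_0t^\gamma)\,t^\kappa\le(1+o(1))D(t).
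\]
In particular $\psi(t)\to\psi_0$ in $\cH$. The convergence holds in $\Sigma$, because
$\psi(t)-\psi_0\in\cV_{2M,R}$. Finally,
$e^{-itH}\psi_0-A(t)=o(t^N)=o(D(t))$, which gives~\eqref{eq:optimal}.\qed

\begin{thebibliography}{99}\small

\bibitem{Heller} E.~J. Heller, Frozen Gaussians: a very simple semiclassical
approximation, \emph{J. Chem. Phys.} 75 (1981), 2923.

\bibitem{McLachlan} A.~D. McLachlan, A variational solution of the time-dependent
Schr\"odinger equation, \emph{Mol. Phys.} 8 (1964), 39.

\bibitem{Richings} G.~W. Richings, I.~Polyak, K.~E. Spinlove, G.~A. Worth,
I.~Burghardt and B.~Lasorne, Quantum dynamics simulations using Gaussian wavepackets:
the vMCG method, \emph{Int. Rev. Phys. Chem.} 34 (2015), 269.

\bibitem{Lubich} C.~Lubich, \emph{From Quantum to Classical Molecular Dynamics:
Reduced Models and Numerical Analysis}, European Mathematical Society, 2008.

\bibitem{LasserLubich} C.~Lasser and C.~Lubich, Computing quantum dynamics in the
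semiclassical regime, \emph{Acta Numer.} 29 (2020), 229.

\bibitem{Sawada} S.-I. Sawada, R.~Heather, B.~Jackson and H.~Metiu, A strategy for time
dependent quantum mechanical calculations using a Gaussian wave packet representation
of the wave function, \emph{J. Chem. Phys.} 83 (1985), 3009.

\bibitem{Kay} K.~G. Kay, The matrix singularity problem in the time-dependent
variational method, \emph{Chem. Phys.} 137 (1989), 165.

\bibitem{FLLN} M.~Feischl, C.~Lasser, C.~Lubich and J.~Nick, Regularized dynamical
parametric approximation, arXiv:2403.19234.

\bibitem{Fabcic} T.~Fab\v{c}i\v{c}, J.~Main and G.~Wunner, Time propagation of
constrained coupled Gaussian wave packets, \emph{J. Chem. Phys.} 128 (2008), 044116.

\bibitem{Werther} M.~Werther and F.~Grossmann, Apoptosis of moving, non-orthogonal basis
functions in many-particle quantum dynamics, \emph{Phys. Rev. B} 101 (2020), 174315.

\bibitem{BCMT} C.~Bardos, I.~Catto, N.~J. Mauser and S.~Trabelsi, Setting and analysis
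of the multi-configuration time-dependent Hartree--Fock equations, \emph{Arch. Ration.
Mech. Anal.} 198 (2010), 273.

\bibitem{BEKU} M.~Bachmayr, H.~Eisenmann, E.~Kieri and A.~Uschmajew, Existence of
dynamical low-rank approximations to parabolic problems, arXiv:2002.12197.

\bibitem{KN} Y.~Kazashi and F.~Nobile, Existence of dynamical low rank approximations
for random semi-linear evolutionary equations on the maximal interval,
arXiv:2002.02356.

\bibitem{LeeFischer} K.-S. Lee and U.~R. Fischer, Truncated many-body dynamics of
interacting bosons: a variational principle with error monitoring, arXiv:1301.2199.

\bibitem{Manthe} U.~Manthe, The multi-configurational time-dependent Hartree approach
revisited, \emph{J. Chem. Phys.} 142 (2015), 244109.

\bibitem{MendiveMeyer} D.~Mendive-Tapia and H.-D. Meyer, Regularizing the MCTDH
equations of motion through an optimal choice on-the-fly (i.e., spawning) of unoccupied
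single-particle functions, \emph{J. Chem. Phys.} 153 (2020), doi:10.1063/5.0035581.

\bibitem{CD} \'E.~Canc\`es and T.~Duez, V-representability beyond singular times in
time-dependent density functional theory: the Hubbard dimer case, arXiv:2610.33837.

\bibitem{IK} A.~Iarrobino and V.~Kanev, \emph{Power Sums, Gorenstein Algebras, and
Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{KMP} K.~Kurdyka, T.~Mostowski and A.~Parusi\'nski, Proof of the gradient
conjecture of R.~Thom, \emph{Ann. of Math.} 152 (2000), 763.

\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra},
Springer, 2005.

\bibitem{Fogarty} J.~Fogarty, Algebraic families on an algebraic surface, \emph{Amer. J.
Math.} 90 (1968), 511.

\bibitem{BE} D.~A. Buchsbaum and D.~Eisenbud, Algebra structures for finite free
resolutions, and some structure theorems for ideals of codimension 3, \emph{Amer. J.
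Math.} 99 (1977), 447.

\bibitem{CN} G.~Casnati and R.~Notari, On the Gorenstein locus of some punctual Hilbert
schemes, \emph{J. Pure Appl. Algebra} 213 (2009), 2055.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry},
Springer, 1998.

\end{thebibliography}
\end{document}
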